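# Exact long-time laws for diffusion and trapping on a one-dimensional lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

The long-time behaviour of a particle moving among random barriers and random partial traps on a chain, a model introduced by Giacometti and Murthy, is determined rigorously. The disorder-averaged distribution of the survivors is shown to be, site by site, a two-sided exponential of width proportional to $t(\ln\ln t)^2/(\ln t)^3$. This gives the mean-square displacement and the return probability with their amplitudes, and the exponents $\nu=1$ and $d_s=2$. The logarithm of the survival probability has Gumbel fluctuations with $\chi=1$, so the distribution is not log-normal. The conjectured super-universality is proved.

## I. Introduction

Random traps reduce the chance that a diffusing particle survives, and they also select where the survivors are found. The first effect has been understood since the work of Donsker and Varadhan [1]. The second is more delicate, because the distribution of the survivors is a ratio of two quantities which fluctuate enormously from sample to sample.

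Giacometti and Murthy [2] studied this ratio on a chain whose random barriers also fix the probability of absorption. Enumerations up to $t=1000$ indicated enhanced diffusion, an anomalous return probability and a log-normal survival probability. The exponents hardly depended on the strength of the disorder, and a super-universal class was conjectured.

Much has been learned about related models. Krug and Halpin-Healy [3] predicted by a scaling argument a displacement $t/(\ln t)^{1+2/d}$ in a bounded static potential. The logarithmic correction to the Lifshitz tail for continuous disorder was found in Refs. [4,5]. The leading asymptotics of this tail and of the survival probability were proved by Biskup and König [6]. Localization of the survivors is known for Poisson and Bernoulli obstacles [7,8] and for chains with power-law gaps between obstacles [9]. In one dimension one also knows Poisson statistics for the unfolded levels at a band edge [10] and the sharp tail of the lowest level for white noise [11].

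The closest result is due to Biskup, König and dos Santos [12]. For unbounded potentials with doubly-exponential tails they obtained a Laplace law for the position and a Gumbel law for the logarithm of the total mass. They left open the bounded case, where the relevant states spread over a diverging number of sites.

None of these works covers the bounded, continuous, off-diagonal disorder of Ref. [2]. Moreover, convergence in distribution says nothing about the averaged return probability, which is dominated by samples of vanishing probability. We know of no published asymptotics for this quantity in any of the models above. An averaged local limit theorem is available for Sinai's walk [13], where probability is conserved.

We have two goals. The first is a local limit theorem for the averaged distribution of the survivors. The second is the joint law of the survival and return probabilities. With the convergence of moments, these determine the exponents $\nu$, $d_s$, $\chi$ and $\chi_0$ of Ref. [2], together with logarithmic corrections and amplitudes.

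Sec. II defines the model and Sec. III states the results. Sec. IV explains the scales informally. The proofs occupy Sec. V, on the spectrum, and Sec. VI, on the propagator. Sec. VII gives the conclusions.

## II. The model

Let $w_x\in(0,1/2)$ be the hopping probability across the bond $(x,x+1)$, and put $v_x=1/2-w_x$. The master equation is

$$P_{x_0,x}(t+1)=\gamma(v_{x-1}+v_x)P_{x_0,x}(t)+w_{x-1}P_{x_0,x-1}(t)+w_xP_{x_0,x+1}(t),\tag{1}$$

with $P_{x_0,x}(0)=\delta_{x_0,x}$ and a fixed $\gamma\in[0,1)$. Thus $P_{x_0,x}(t)=(T^t)_{x_0,x}$ for a symmetric tridiagonal matrix $T$.

The $w_x$ are independent and identically distributed, and an overbar denotes their average. We make two assumptions.

* Some negative moment of $w$ is finite.
* Near $v=0$ the law of $v$ has a density $v^{\mu-1}\varrho(v)$, with $\mu\ge1$, $\varrho$ Lipschitz and $\varrho(0)>0$.

The family of Ref. [2],

$$\rho(w)=2^{1-\alpha}(1-\alpha)w^{-\alpha},\qquad \alpha<1,\tag{2}$$

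satisfies both, with $\mu=1$ and $\varrho(0)=2(1-\alpha)$.

The survival probability in a sample and the distribution of the survivors are

$$Z_{x_0}(t)=\sum_xP_{x_0,x}(t),\qquad p_{x_0,x}(t)=P_{x_0,x}(t)/Z_{x_0}(t).$$

Brackets denote averages with $p_{0,x}(t)$. As in Ref. [2], $P_0(t)=\overline{p_{0,0}(t)}$ is the return probability and $P_s(t)=\overline{Z_0(t)}$.

For $\gamma=0$ only the sites with $x-x_0-t$ even are *accessible*, and we set $\varpi=2$. For $\gamma>0$ every site is called accessible, and $\varpi=1$.

The Hamiltonian $H=1-T$ has the quadratic form

$$(\psi,H\psi)=\sum_x\left[w_x(\psi_{x+1}-\psi_x)^2+(1-\gamma)v_x(\psi_x^2+\psi_{x+1}^2)\right].\tag{3}$$

Let $H_I$ and $T_I$ be the restrictions to an interval $I$, and let $E_1(I)<E_2(I)<\dots$ be the eigenvalues of $H_I$. By the Perron–Frobenius theorem $\|T_I\|=1-E_1(I)$. Each term of (3) is at least $\frac14(1-\gamma)(\psi_{x+1}-\psi_x)^2$, so

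$$E_k(I)\ge\tfrac14(1-\gamma)\,k^2/|I|^2.\tag{4}$$

We also use the standard IMS localization bound: every interval $I$ contains an interval $I'$ with

$$|I'|\le l,\qquad E_1(I')\le E_1(I)+5/l^2.\tag{5}$$

To see this, multiply the ground state $\psi$ by all translates of the normalized function $\sin[\pi x/(l+1)]$, $1\le x\le l$. The squared norms of the products add up to one. Their energies add up to $E_1(I)+2[1-\cos\frac{\pi}{l+1}]\sum_xw_x\psi_x\psi_{x+1}$.

Finally, let $f_x$ be the probability that a particle at $x$ reaches $x+1$ before being trapped, and put

$$\kappa=-\overline{\ln f_0}.\tag{6}$$

Since $w_x\le f_x<1$, we have $0<\kappa<\infty$. Conditioning on the first step gives $w_x/f_x+w_{x-1}f_{x-1}+T_{x,x}=1$. Hence $\psi_{x+1}=\psi_x/f_x$ solves $H\psi=0$, and $\kappa$ is the Lyapunov exponent at $E=0$.

Below, $c$ and $C$ are positive constants which may change from line to line, and $\sim$ means that the ratio tends to one.

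## III. Long-time behaviour

The relevant scales are

$$d_t=4\pi^2\mu^2\,\frac{t(\ln\ln t)^2}{(\ln t)^3},\qquad r_t=\frac{d_t}{\kappa}.\tag{7}$$

**Theorem 1.** *As $t\to\infty$, uniformly over all accessible $x$,*

$$\overline{p_{0,x}(t)}=\frac{\varpi}{2r_t}\left[e^{-|x|/r_t}+o(1)\right].\tag{8}$$

*Moreover $\overline{\langle|x|^q\rangle}\sim\Gamma(q+1)\,r_t^q$ for every $q>0$.*

**Theorem 2.** *There is a nonrandom $b_t\sim2\pi^2\mu^2(\ln\ln t/\ln t)^2$ such that*

$$\left(\frac{\ln Z_0(t)+tb_t}{d_t},\ \frac{\ln P_{0,0}(t)+tb_t}{d_t}\right)\longrightarrow(X,X_0)$$

*in distribution and with all moments, $t$ being even for the second component. Here $X_0\le X$ and*

$$\mathrm{Prob}(X\le y,\ X_0\le y_0)=\exp\left[-e^{-y}\cosh(y-y_0)\right],\qquad y_0\le y.\tag{9}$$

In particular $X$ and $X_0+\ln2$ are standard Gumbel variables. Let $\sigma_t^2$ be the variance of $\ln Z_0(t)$. For the family (2), and for every $\alpha<1$ and $\gamma<1$, we obtain

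$$\overline{\langle x^2\rangle}\sim\frac{32\pi^4}{\kappa^2}\frac{t^2(\ln\ln t)^4}{(\ln t)^6},\qquad P_0(t)\sim\frac{\varpi\kappa}{8\pi^2}\frac{(\ln t)^3}{t(\ln\ln t)^2},\qquad\sigma_t^2\sim\frac{8\pi^6}{3}\frac{t^2(\ln\ln t)^4}{(\ln t)^6}.\tag{10}$$

For $\gamma=0$ the second formula refers to even $t$.

The variance contains neither $\alpha$ nor $\gamma$, even in its amplitude. The other two amplitudes depend on the disorder only through $\kappa$. This dependence is real: for $\gamma=0$ one has $w_x\le f_x\le2w_x$, so $0\le\kappa-1/(1-\alpha)\le\ln2$.

The average $P_0(t)$ is far from the typical value. Indeed (9) gives

$$\mathrm{Prob}\left(-\ln p_{0,0}(t)\le y\,d_t\right)\to\tanh y,\qquad y\ge0 .$$

Table I compares these results with Ref. [2]. Its last two rows are derived in Sec. V A. Their analogues for diagonal disorder are known [4–6].

**Table I.** Estimates of Ref. [2] and exact asymptotic behaviour for the family (2).

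| Quantity | Ref. [2] | Exact |
|---|---|---|
| $2\nu$ (mean-square displacement) | 1.24–1.26 | 2 |
| $d_s/2$ (return probability) | 0.57–0.60 | 1 |
| $\chi,\chi_0$ (fluctuations of $\ln Z_0$, $\ln P_{0,0}$) | 0.70–0.73 | 1 |
| Law of $\ln Z_0$ | normal | Gumbel |
| $-\ln P_s(t)$ | $t^{1/2}$ | $t^{1/3}(\ln t)^{2/3}$ |
| $-\ln M(E)$ (integrated density of states) | $1/E$ | $E^{-1/2}\ln(1/E)$ |

## IV. A heuristic argument

This section follows the reasoning of Refs. [3,12] and is not used in the proofs.

A region of $\ell$ sites carries a level near $E=\pi^2/2\ell^2$ if its $v_x$ are of order $E$ or smaller. This has probability about $E^{\mu\ell}$. The best region within reach therefore has $2\mu\ell\ln\ell\simeq\ln t$, which gives $b_t$.

The probability of such a level changes by a factor $e$ when $E$ changes by $2b_t/\ln t$. Competing regions thus differ in $\ln Z_0$ by about $2tb_t/\ln t\simeq d_t$. Travelling a distance $|x|$ costs $\kappa|x|$, so the winner lies at a distance of order $r_t$. The return probability is of the order of the chance that the winner sits at the origin, namely $1/r_t$.

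At $t=1000$ the length $\ln t/(2\ln\ln t)$ is below two sites. The enumerations of Ref. [2] were therefore far from this regime.

## V. Spectral analysis

### A. Density of states

Let $F_L(E)=\mathrm{Prob}(E_1(I)\le E)$ for $|I|=L$. Put

$$\Lambda=\ln\frac1E,\qquad n=\frac{\pi}{\sqrt{2E}},\qquad\theta=2(1-\gamma),\qquad c_0=[\Gamma(\mu)\varrho(0)]^{1/\mu},$$

$$g(E)=\mu n\ln\frac{\mu\theta\Lambda}{4c_0E}.\tag{11}$$

We need the Lifshitz tail up to an error $o(n)$, and also for slightly deformed laws and negative $\gamma$.

**Lemma 1.** *Let $-1<\gamma<1$ in (3), and let $E\to0$.*

*(a) For $L\ge2n$, $F_L(E)\ge e^{-g+o(n)}$.*

*(b) Fix $\beta>0$. Replace the law of $v$ by any law on $[0,1/2)$, possibly depending on $E$, whose density on $[0,E^{4/5}]$ is at most $(1+o(1))\beta\varrho(0)v^{\mu-1}$. There is $Q=\beta^ne^{-g+o(n)}$ such that, for every $L=|I|$, the mean number of eigenvalues of $H_I$ not exceeding $E$ is at most $LQ$. The probability that there are two or more is at most $(LQ)^2$.*

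*Proof of (a).* Take $\ell=\lceil n(1+1/\Lambda)\rceil$ and the trial function $\sqrt{2/\ell}\,\sin(\pi x/\ell)$, $0\le x\le\ell$. By (3), $E_1\le E$ whenever

$$\sum_{x=0}^{\ell-1}u_xv_x\le\Delta\equiv E-\frac{\pi^2}{2\ell^2}\sim\frac{2E}{\Lambda},\qquad u_x=\frac{2\theta}{\ell}\left[\sin^2\frac{\pi x}{\ell}+\ell^{-1/2}\right].$$

On this simplex every $v_x$ is $O(\ell^{-1/2})$. By Dirichlet's integral its probability is

$$e^{o(n)}\,\frac{(c_0\Delta)^{\mu\ell}}{\Gamma(\mu\ell+1)\prod_xu_x^\mu}.$$

The mean of $\ln\sin^2$ is $-\ln4$, so $\prod_xu_x=(\theta/2\ell)^\ell e^{o(n)}$. By Stirling's formula the logarithm of the probability is $-\mu\ell\ln[\mu\theta\Lambda/(4ec_0E)]+o(n)=-g+o(n)$. ∎

*Proof of (b).* We use node counting. For $I=[1,L]$, the number of eigenvalues below $E$ is the number of negative pivots in

$$U_1=H_{1,1}-E,\qquad U_{x+1}=H_{x+1,x+1}-E-w_x^2/U_x .$$

After an arbitrarily small increase of $E$, almost surely no pivot vanishes. Write $m_x=(1-\gamma)v_x$ and $U_x=w_x+m_x-E+\zeta_x$. Then $\zeta_x$ is a Markov chain:

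$$\zeta_1=w_0+m_0,\qquad\zeta_{x+1}=w_x+m_x-\frac{w_x^2}{U_x}=\zeta_x-E+2m_x-\frac{(\zeta_x-E+m_x)^2}{U_x}.\tag{12}$$

Let $\zeta_*=\sqrt E\,\Lambda^2$ and $D(\zeta)=E+2\zeta^2$. Consider a step $\zeta\to\zeta'$ with $|\zeta|\le\zeta_*$. If $v>E^{1/4}$, then $U>w$, and so $\zeta'\ge m\ge cE^{1/4}$. If $v\le E^{1/4}$, then (12) gives

$$\zeta'-\zeta=\theta v-D+O(E^{1/4})(v+D).\tag{13}$$

Since $w+m\ge c$, a negative pivot requires $\zeta_x<-\zeta_*$. The chain exceeds $\zeta_*$ at $x=1$ and after each negative pivot. While $U>0$, $\zeta'$ increases with $\zeta$, so from above $\zeta_*$ the chain cannot jump below $\zeta_*/2$.

Each negative pivot is therefore preceded by its own *crossing*: a stretch which starts in $[\zeta_*/2,\zeta_*]$ and leaves $[-\zeta_*,\zeta_*]$ through the lower end. By the strong Markov property, it suffices to bound by $Q$ the probability of a crossing from any given starting value.

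Choose $C_1>0$ with $\beta(C_1c_0/\mu\theta)^\mu<1$, and set

$$h(\zeta)=\int_\zeta^\infty\Theta,\qquad\Theta(\zeta)=\frac{\mu}{D}\ln\frac{C_1\Lambda}{D}\quad\text{for }|\zeta|\le2\zeta_*,$$

with $\Theta=0$ elsewhere. On its support $\Theta\sim\mu\Lambda/D$ and $|\Theta'|/\Theta\le C/\sqrt E$.

Let $|\zeta|\le\zeta_*$. If $v\le E^{4/5}$, then $\Theta$ changes by a factor $1+O(E^{3/10})$ during the step. By (13),

$$h(\zeta')-h(\zeta)\le\Theta D+o(1)-(1-o(1))\theta\Theta v .$$

These values of $v$ contribute to the mean of $e^{h(\zeta')-h(\zeta)}$ at most

$$(1+o(1))\,\beta\left(\frac{C_1\Lambda}{D}\right)^\mu\left(\frac{c_0}{\theta\Theta}\right)^\mu\longrightarrow\beta\left(\frac{C_1c_0}{\mu\theta}\right)^\mu<1 .$$

If $v>E^{4/5}$, then $\zeta'-\zeta\ge cE^{4/5}$, so $h$ drops by at least $cE^{-1/5}\Lambda^{-3}$. These values contribute $o(1)$.

Hence $e^{h(\zeta_x)}$ is a supermartingale until the chain leaves $[-\zeta_*,\zeta_*]$. A crossing has probability at most $\exp(-\int_{-\zeta_*}^{\zeta_*/2}\Theta)$. The substitution $\zeta=\sqrt{E/2}\,\tan\phi$ gives

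$$\int_{-\zeta_*}^{\zeta_*/2}\Theta=\frac{\mu}{\sqrt{2E}}\int_{-\pi/2}^{\pi/2}\ln\frac{C_1\Lambda\cos^2\phi}{E}\,d\phi+o(n)=\mu n\ln\frac{C_1\Lambda}{4E}+o(n).$$

Letting $C_1$ increase to $\mu\theta/(c_0\beta^{1/\mu})$ proves (b). ∎

Intervals separated by one site are not coupled by $H$, so the integrated density of states satisfies $F_L/(L+1)\le M\le Q$. Thus $\ln M(E)=-g(E)+o(n)$. For the family (2),

$$\ln M(E)=-\frac{\pi}{\sqrt{2E}}\left[\ln\frac{(1-\gamma)\ln(1/E)}{4(1-\alpha)E}+o(1)\right].\tag{14}$$

The upper band edge is covered as well, since multiplication by $(-1)^x$ turns $-T(\gamma)$ into $T(-\gamma)$.

For even $t$, positivity of $T^t$ and stationarity give $\overline{P_{0,0}(t)}\le P_s(t)\le(2t+1)\overline{P_{0,0}(t)}$. Also $\overline{P_{0,0}(t)}=\int(1-E)^t\,dM(E)$, and $P_s$ is monotone. Laplace's method then yields $\ln P_s(t)\sim-\frac32(2\pi\mu/3)^{2/3}t^{1/3}(\ln t)^{2/3}$.

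### B. The lowest levels

Let $a(E)=2E/(\mu n\Lambda)$, so that $g'(E)\sim-1/a(E)$. Lemma 1 fixes $\ln F_L$ only up to $o(n)$, whereas we need its increments up to $o(1)$. We obtain them by a change of measure, as Biskup and König [14] did for unbounded potentials. They shifted the potential. Here we rescale the small $v_x$, and use concavity to control the response of the level.

**Lemma 2.** *If $E\to0$ and $L=E^{-1+o(1)}$, then $F_L(E+sa(E))/F_L(E)\to e^s$, uniformly for bounded $s$.*

*Proof.* Write $a=a(E)$. By monotonicity in $s$, and since $a(E+sa)\sim a$, it suffices to treat a fixed $s>0$. Put $\epsilon=E^{3/4}$ and deform all $L+1$ bonds touching the interval by

$$v\longmapsto v+\eta\max\{0,\min(v,2\epsilon-v)\},\qquad|\eta|\le1/2 .$$

Let $\mathcal E(\eta)$ be the resulting lowest level. It is a minimum of affine functions of $\eta$, so $\varphi(\eta)=[\mathcal E(\eta)-E]/(\mu na)$ is concave.

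*Step 1: the response of the level.* For fixed $\eta\ne0$ the deformed law satisfies Lemma 1(b) with $\beta=(1+\eta)^{-\mu}$. For bounded $u$ we have $g(E+u\mu na)=g(E)-u\mu n+o(n)$. Using $\ln(1+\eta)\ge\eta-\eta^2$ and Lemma 1(a),

$$\mathrm{Prob}\left(\varphi(\eta)\le\eta-2\eta^2\right)\le F_L(E)\,e^{-\mu\eta^2n+o(n)}.$$

Fix a small $\delta>0$. Outside an event of probability $o(F_L(E))$ we thus have $\varphi(\pm\delta)\ge\pm\delta-2\delta^2$. For $0<\eta<\delta$, concavity gives

$$\varphi(0)\ge\frac{\delta\varphi(-\eta)+\eta\varphi(\delta)}{\delta+\eta},\qquad\varphi(-\eta)\ge\Big(1-\frac\eta\delta\Big)\varphi(0)+\frac\eta\delta\,\varphi(-\delta).$$

Put $\eta_\pm=s/[(1\mp3\delta)\mu n]$. For large $n$, outside the same event, these inequalities show that

$$\mathcal E(-\eta_-)\le E\ \Longrightarrow\ \mathcal E(0)\le E+sa\ \Longrightarrow\ \mathcal E(-\eta_+)\le E.\tag{15}$$

*Step 2: the number of deformed bonds.* Let $N_1$ and $N_2$ count the bonds with $v\le\epsilon/2$ and with $v\le2\epsilon$. Weighting the disorder by $e^{\pm N_i}$ gives another product law, with $\beta=e^{\pm1}$. Its normalization is $e^{O(L\epsilon)}=e^{o(n)}$.

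By Lemma 1, conditionally on $\mathcal A=\{\mathcal E(0)\le E\}$, the mean of $e^{\pm N_i}$ is at most $e^{\pm n+o(n)}$. Markov's inequality shows that $N_1/n$ and $N_2/n$ tend to one in conditional probability.

*Step 3: the change of measure.* Let $\eta=s'/(\mu n)$ with $s'>0$ fixed. Let $\mathcal L$ be the density of the disorder deformed by $-\eta$ with respect to the original disorder. A bond contributes to $\ln\mathcal L$ the amount $\mu\eta(1+o(1))$ if $v\le\epsilon/2$, an amount $O(\eta)$ if $\epsilon/2<v\le2\epsilon$, and zero otherwise.

By Step 2, $\mathcal L\to e^{s'}$ in probability given $\mathcal A$. Also $\mathcal L^2\le e^{CN_2/n}$, whose conditional mean is bounded by Step 2 and Jensen's inequality. Hence $\mathrm{Prob}(\mathcal E(-\eta)\le E)/F_L(E)\to e^{s'}$. Inserting this in (15) and letting $\delta\to0$ proves the lemma. ∎

We now relate the energy to the time. Let $L_0=\lceil(\ln t)^2\rceil$, and let $b=b_t$ be the smallest $E$ with $F_{L_0}(E)\ge L_0/2r_t$. Lemma 1 gives $g(b)\sim\ln t$. This yields the asymptotics of $b_t$ stated in Theorem 2, and $a(b)\sim d_t/t$. From now on,

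$$a=d_t/t,\qquad S=\sqrt{\ln t},\qquad R=\lceil(\ln t)^6\rceil,\qquad L=R^2 .$$

Since $Sa=o(b)$, Lemma 2 can be iterated over $|s|\le3S$. Uniformly in this range,

$$F_l(b+sa)=\frac{l}{2r_t}\,e^{s+o(1+|s|)}\tag{16}$$

for $l=L_0$.

Equation (16) extends to $R\le l\le2L$. For the lower bound, use $\lfloor l/(L_0+1)\rfloor$ independent intervals of length $L_0$. For the upper bound, apply (5) with windows of length $\lceil(\ln t)^{7/4}\rceil$, at an energy cost $o(a)$. A family of $(1+o(1))l/L_0$ overlapping intervals of length $L_0$ suffices to contain every such window.

Define the local level

$$s_z=\min\left\{S,\ \frac{E_1([z-R,z+R])-b}{a}\right\}.$$

Groups of these variables more than $3R$ apart are independent. For an interval $J$, let $J^+$ be $J$ enlarged by $R$ on each side. By (5), the lowest energy among the windows centred in $J$ lies between $E_1(J^+)$ and $E_1(J)+o(a)$. Hence, for $-2S\le s\le S$,

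$$\mathrm{Prob}\Big(\min_{z\in J}s_z<s\Big)=\frac{L}{2r_t}\,e^{s+o(1+|s|)}\qquad\text{if }|J|=L.\tag{17}$$

If $|J|=O(R)$ and $s$ is fixed, this probability is $O(R/r_t)$.

Cut the lattice into blocks of length $L$ separated by gaps of length $3R$. To each block attach the point $(\xi,s)$ given by its position divided by $r_t$ and its smallest $s_z$. These points are independent. By (17) they converge to a Poisson process $\{(\xi_i,s_i)\}$ of intensity

$$\tfrac12e^s\,d\xi\,ds.\tag{18}$$

For fixed $K$, the gaps within distance $Kr_t$ contain a value $s_z<K$ with probability $O(R/L)\to0$. Moreover, for $1\le K\le S$,

$$\mathrm{Prob}\Big(\min_{|z|\le2t}\Big[s_z+\frac{|z|}{4r_t}\Big]<-K\Big)\le Ce^{-K/2},\qquad\mathrm{Prob}\Big(\min_{|z|\le r_t}s_z\ge K\Big)\le\exp(-ce^{K/2}).\tag{19}$$

The first bound follows by summing (17) over a covering by intervals of length $L$. Those whose threshold lies below $-2S$ contribute at most $C(t/r_t)e^{-S}\le Ce^{-S/2}$ in total. The second bound follows from the independence of the blocks.

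### C. Lyapunov exponent

Let $f(y,y')$ be the probability of reaching $y'$ from $y$ before being trapped.

**Lemma 3.** *For every $\delta>0$ there are an integer $k$ and an event $\Omega$, of probability at least $1-e^{-c\sqrt t}$ for large $t$, on which the following hold for all $|y|,|y'|\le3t$:*

* *$f(y,y')\le e^{-(1-\delta)\kappa|y-y'|+\sqrt t}$;*
* *the probability of reaching $y'$ from $y$ within $k|y-y'|$ steps is at least $e^{-(1+\delta)\kappa|y-y'|-\sqrt t}$;*
* *$v_y\ge e^{-\sqrt t}$.*

*Proof.* By reflection symmetry take $y<y'$, so that $f(y,y')=\prod_{y\le x<y'}f_x$. Let $f_x^-$ be the probability of reaching $x+1$ from $x$ within $k$ steps. Let $f_x^+$ be $f_x^-$ plus the probability of surviving $k$ steps without reaching it. Then $w_x\le f_x^-\le f_x\le f_x^+\le1$, and the probability in the second claim is at least $\prod f_x^-$.

The particle is eventually trapped. Otherwise it would visit one site infinitely often, or infinitely many sites whose trapping probability exceeds a fixed level, and both have probability zero. Hence $f_x^\pm\to f_x$ as $k\to\infty$. By dominated convergence we can fix $k$ so that the means of $-\ln f_x^\pm$ are within $\delta\kappa/2$ of $\kappa$.

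These variables have finite range of dependence and a finite exponential moment. Split their sums into finitely many sums of independent terms. Chernoff's bound shows that a deviation larger than $\delta\kappa|y-y'|/2+\sqrt t$ has probability at most $Ce^{-c\sqrt t}$. A union bound over $y,y'$ gives the first two claims. The third follows from $\mathrm{Prob}(v<e^{-\sqrt t})\le Ce^{-\sqrt t}$. ∎

## VI. The propagator

### A. Two-sided bounds

For starting points $|x_0|\le L$ put

$$\Phi(x)=-\frac{\ln P_{x_0,x}(t)+tb}{d_t},\qquad A_t=-\frac{\ln Z_{x_0}(t)+tb}{d_t}.$$

At most $2t+1$ sites can be reached and $d_t\gg\ln t$, so $A_t=\min_x\Phi(x)+o(1)$.

**Lemma 4.** *Fix $0<\delta\le1/2$, and let $\Omega$ be the event of Lemma 3 for $\delta/2$. On $\Omega$, for large $t$, all $|x_0|\le L$ and all $x$,*

$$\Phi(x)\ge\min_{|z|\le2t}\left[s_z+(1-\delta)\frac{|z|+|z-x|}{r_t}\right]-\delta.\tag{20}$$

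*If $x$ is accessible, $|x|,|z|\le Sr_t$ and $s_z<S$, then also*

$$\Phi(x)\le s_z+(1+\delta)\frac{|z|+|z-x|}{r_t}+\delta.\tag{21}$$

*Proof of (21).* Let $E=b+as_z$, and let $z'$ be a maximum of the ground state of $[z-R,z+R]$. For even $t'\le t$ the spectral decomposition gives $P_{z',z'}(t')\ge(1-E)^t/(2R+1)$. For odd $t'$ and $\gamma>0$ one loses a further factor $T_{z',z'}\ge\gamma e^{-\sqrt t}$.

By Lemma 3 there is a time $t_1\le k|z'-x_0|$ with

$$P_{x_0,z'}(t_1)\ge t^{-1}e^{-(1+\delta/2)\kappa|z'-x_0|-\sqrt t},$$

and there is a similar time $t_2$ for the passage from $z'$ to $x$. We have $t_1+t_2=O(Sr_t)<t$. Take $t'=t-t_1-t_2$, which is even if $\gamma=0$, and multiply the three bounds. Since $-t\ln(1-E)=tE+O(tb^2)$ and $tb^2=o(d_t)$, this gives (21). ∎

*Proof of (20).* Classify the paths from $x_0$ to $x$ by their range $I=[i,j]$. By symmetry suppose that $i$ is visited before $j$. Put

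$$E=\max\left\{0,\ \min(E_1(I),b+Sa)-\delta a/2\right\},\qquad G_E=(H_I-E)^{-1}=\sum_{k\ge0}(1-E)^{-k-1}T_I^k .$$

The total probability of these paths is at most

$$e^{-tE}\,G_E(x_0,i)\,G_E(i,j)\,G_E(j,x).\tag{22}$$

We compare $G_E$ with $G_0$ through the determinant identity behind the Thouless formula [15]. For $y\le y'$,

$$G_E(y,y')=\frac{\det(H_{[i,y-1]}-E)\,\det(H_{[y'+1,j]}-E)}{\det(H_I-E)}\prod_{y\le u<y'}w_u .$$

The determinants in the numerator are positive and decrease with $E$. Therefore

$$G_E(y,y')\le G_0(y,y')\prod_k\frac{E_k(I)}{E_k(I)-E}.$$

By (4), at most $C|I|\sqrt b$ eigenvalues lie below $4b$. Each contributes a factor at most $8b/(\delta a)=O(\ln t)$. The logarithms of the remaining factors add up to at most

$$\sum_{k\ge1}\min\left(1,Cb|I|^2/k^2\right)\le C|I|\sqrt b .$$

Since $\sqrt b\,\ln\ln t\to0$, the product is $e^{o(|I|)}$, uniformly in the disorder. Furthermore, the Markov property and (4) give

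$$G_0(y,y')\le f(y,y')G_0(y',y')\le C|I|^2f(y,y').$$

Let $\ell=|x_0-i|+|i-j|+|j-x|$, so that $\ell\ge|I|-1$. By Lemma 3, (22) is at most

$$Ct^6\exp\left[-tE-(1-\delta)\kappa\ell+3\sqrt t\,\right].$$

By (5) there is $z\in I$ with $E\ge b+a(s_z-\delta/2-o(1))$. For this $z$ we have $\ell\ge|z|+|z-x|-L$. Summing over the $O(t^2)$ ranges proves (20). ∎

### B. Limit laws and moments

Take $\delta=1/2$ and $1\le K\le S$. On $\Omega$ and outside the two events in (19), Lemma 4 gives

$$\Phi(x)\ge\frac{|x|}{4r_t}-K-1\quad\text{for all }x,\qquad A_t\le K+4.\tag{23}$$

It also gives $\Phi(0)\le K+4$ when the origin is accessible. The survivors at $|x|>(8K+24)r_t$ then have total weight at most $(2t+1)e^{-d_t}$.

Now take $x_0=0$. It follows that $|A_t|$, $|\Phi(0)|$ (for even $t$) and $\langle|x|^q\rangle^{1/q}/r_t$ are $O(K)$ outside an event of probability $Ce^{-K/2}$. In every sample they are at most $C(\ln t)^3(1+|\ln w_0|)$, because $|x|\le t$ and the path which oscillates across the bond $(0,1)$ has probability $w_0^t$. Since $e^{-S/2}$ decays faster than any power of $\ln t$, all moments of these variables stay bounded. It remains to find their limits in distribution.

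By Skorokhod's representation, suppose that the points of Sec. V B converge almost surely to the Poisson process (18). For $|x|\le Kr_t$ with $K$ fixed, (19) confines the relevant minima in Lemma 4 to a bounded part of the $(\xi,s)$ plane, up to an arbitrarily small probability. Letting $\delta\to0$ gives

$$\Phi(x)-\Phi_\infty(x/r_t)\to0,\qquad\Phi_\infty(\xi)=\min_i\left[s_i+|\xi_i|+|\xi-\xi_i|\right].\tag{24}$$

The convergence is in probability, uniformly in $|x_0|\le L$ and in accessible $|x|\le Kr_t$.

The function $\Phi_\infty$ has the minimum $A=\min_i(s_i+|\xi_i|)$, attained only at the position $\xi^*$ of the minimizing point. By (23) and (24), $A_t\to A$, and the survivors concentrate within $o(r_t)$ of $r_t\xi^*$. From (18), the joint density of $(\xi^*,A)$ is

$$\tfrac12e^{-|\xi^*|}\,e^A\exp(-e^A).\tag{25}$$

This proves the statement on moments in Theorem 1.

For Theorem 2, $X=-A$ and $X_0=-\Phi_\infty(0)=-\min_i(s_i+2|\xi_i|)$. The event in (9) says that no Poisson point lies in a region of measure

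$$\int_0^\infty\max\left(e^{-y-\xi},e^{-y_0-2\xi}\right)d\xi=e^{-y}\cosh(y-y_0).$$

Theorem 2 follows. ∎

### C. The return probability and the averaged front

We now prove (8). This requires discarding only events of probability $o(1/r_t)$.

Fix an accessible $x$ with $|x|\le t$, the other case being trivial, and let $B=[x+1,x+L]$. By stationarity,

$$L\,\overline{p_{0,x}(t)}=\overline{\sum_{y\in B}p_{y-x,y}(t)}.\tag{26}$$

The starting points $x_0=y-x$ lie in $[1,L]$. We shall reduce the right side to the probability that $B$ holds the survivors.

*Step 1: the survivors lie near low levels.* Hölder's inequality for the spectral measure of $T$ at $x_0$ gives

$$\|P_{x_0,\cdot}(t-R)\|_2\le\|P_{x_0,\cdot}(t)\|_2^{1-R/t}\le Z_{x_0}(t)^{1-R/t}=Z_{x_0}(t)\,e^{R(b+aA_t)}.\tag{27}$$

The last $R$ steps of a path ending at $y$ stay in $[y-R,y+R]$, where $T$ has norm at most $e^{-b-as_y}$. Hence, for every $y$,

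$$p_{x_0,y}(t)\le e^{-Ra(s_y-A_t)}.\tag{28}$$

Note that $Ra\ge(\ln t)^3$ for large $t$.

Put

$$s_B=\min_{y\in B}s_y,\qquad Y=\min\{s_z:\ |z|\le r_t,\ \mathrm{dist}(z,B)>3R\}.$$

These two variables are independent, and $Y$ obeys the second bound in (19). Thus $\Omega'=\Omega\cap\{Y<S/2\}$ fails with probability smaller than any power of $1/t$. On $\Omega'$, (21) gives $A_t\le Y+4$ for all the starting points.

*Step 2: the profile in $B$ forgets the starting point.* Call an eigenvalue of $T_{B^+}$ *secondary* unless it is the largest one or, for $\gamma=0$, its opposite. We claim that, outside an event of probability $o(1/r_t)$, all secondary eigenvalues have modulus at most $1-b-Sa$.

At $E=b+Sa$ the quantity $n$ is of order $\ln t/\ln\ln t$, so $S=o(n)$ and $L=e^{o(n)}$. Lemma 1 and (16) give $e^{-g(E)}=r_t^{-1}e^{o(n)}$. By Lemma 1(b), two levels of $H_{B^+}$ below $E$ occur with probability at most $r_t^{-2}e^{o(n)}$. For $\gamma=0$ the spectrum of $T_{B^+}$ is symmetric, and the claim follows.

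For $\gamma>0$, apply Lemma 1(b) also to $-\gamma$. An eigenvalue of $T_{B^+}$ below $-(1-E)$ then has probability at most

$$r_t^{-1}\left(\frac{1-\gamma}{1+\gamma}\right)^{\mu n}e^{o(n)}=o(1/r_t),$$

which proves the claim in this case too.

For $y\in B$ the last $R$ steps stay in $B^+$. Expand $T_{B^+}^R$ in eigenvectors and use (27). On $\Omega'$ and outside the event just discarded, the secondary eigenvalues contribute to $p_{x_0,y}(t)$ at most $e^{-Ra(S-A_t)}\le t^{-3}$.

On the accessible sites, the remaining part is a multiple of the positive ground state $\phi$ of $B^+$. This holds for $\gamma=0$ as well, since the opposite eigenvalue has eigenvector $(-1)^y\phi_y$. Let $\hat\phi$ be $\phi$ normalized to unit sum over $B$ if $\gamma>0$, and over each of the two sublattices of $B$ if $\gamma=0$. For accessible $y\in B$ we obtain

$$p_{x_0,y}(t)=W(x_0)\,\hat\phi_y+O(Lt^{-3}),\qquad W(x_0)=\sum_{y\in B}p_{x_0,y}(t)\in[0,1].$$

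Let $W_-$ and $W_+$ be the minimum and maximum of $W$ over $1\le x_0\le L$. We have $\sum_{y\in B}\hat\phi_y=\varpi$. The sum in (26) never exceeds $L$, so the discarded events contribute $o(L/r_t)$. Therefore

$$\varpi\,\overline{W_-}-o(L/r_t)\le L\,\overline{p_{0,x}(t)}\le\varpi\,\overline{W_+}+o(L/r_t).\tag{29}$$

*Step 3: shallow levels do not contribute.* On $\Omega'$, if $s_B>Y+5$, then (28) gives $W_+\le t^{-2}$. For a fixed integer $K\ge6$, the contribution of $s_B\ge K$ to $\overline{W_+}$ is therefore, up to $O(t^{-2})$, at most

$$\sum_{K\le j\le S/2+5}\mathrm{Prob}(s_B<j+1)\,\mathrm{Prob}(Y\ge j-5)\le\frac{CL}{r_t}\sum_{j\ge K}e^{2j}\exp(-ce^{j/2}).\tag{30}$$

Here we used independence, (17) and (19). The last sum vanishes as $K\to\infty$.

*Step 4: deep levels.* To prove uniformity in $x$, it suffices to consider sequences with $x/r_t\to\xi\in[-\infty,\infty]$. Condition on $s_B<K$, an event of probability asymptotic to $(L/2r_t)e^K$. By (17), $s_B$ then has the limiting density $e^{s-K}$ on $s<K$.

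Events of probability $o(L/r_t)$ remain negligible under this conditioning. These include the failure of $\Omega$. For any fixed $K'$, they also include the occurrence of $s_z<K'$ at a site outside $B$ but within $3R$ of it. All the other $s_z$ outside $B$ are independent of $s_B$. The argument of Sec. VI B therefore applies, with the Poisson process supplemented by an independent point $(\xi,s_B)$.

If $|\xi|=\infty$, then (23) shows that $\Phi\to\infty$ on $B$ while $A_t$ stays bounded in probability. Hence $W_+\to0$.

Let $\xi$ be finite, and let $A$ be the minimum for the Poisson process alone. There are two cases, equality having probability zero.

* If $s_B+|\xi|>A$, the limiting profile has its unique minimum at $\xi^*\ne\xi$. Hence $W_+\to0$.
* If $s_B+|\xi|<A$, the minimum is at $\xi$, so for every starting point the survivors lie within $o(r_t)$ of $B$. The Poisson process has no point at $\xi$. With probability tending to one, all sites outside $B$ at such a distance therefore have $s_y\ge A_t+1$, and by (28) they carry no weight. Hence $W_-\to1$.

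By (25), $\mathrm{Prob}(A>s+|\xi|)=\exp(-e^{s+|\xi|})$. Combining this with (30) and letting $K\to\infty$ gives

$$\frac{2r_t}{L}\,\overline{W_\pm}\longrightarrow\int_{-\infty}^{\infty}e^s\exp\left(-e^{s+|\xi|}\right)ds=e^{-|\xi|}.$$

With (29) this proves (8), and completes the proof of Theorem 1. ∎

## VII. Conclusions

We have determined the long-time behaviour of the barrier and trap chain of Ref. [2] for every strength of the disorder and every $\gamma<1$. The outcome is as follows.

1) The averaged distribution of the survivors obeys the local law (8). Hence $\nu=1$ and $d_s=2$, with the corrections and amplitudes in (10). A single length governs all moments, in agreement with the absence of multifractality observed in Ref. [2].

2) The logarithms of the survival and return probabilities have the joint law (9), with Gumbel marginals and $\chi=\chi_0=1$. The log-normal fits and the exponents of Ref. [2] are not asymptotic.

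3) Super-universality holds. The exponents and limit laws are the same throughout the class of Sec. II. The amplitudes involve only the edge exponent $\mu$ and the Lyapunov exponent $\kappa$.

The proofs give no rate of convergence, so they do not describe the crossover from the times accessible to enumeration. The bound on the Green function in Sec. VI A is specific to one dimension, and a local law such as (8) in higher dimensions would need a further argument.
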